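\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Sg}{\mathfrak{H}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}

\begin{document}

\title[Picard groups of Siegel 3-folds and modular curves]
{Picard groups of Siegel modular threefolds and products of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of He and Hoffman that Humbert surfaces span the rational Picard group of every Siegel modular threefold. It uses neither $L^2$-cohomology nor any classification of automorphic representations of $\Symp_4$. A divisor class orthogonal to the Humbert surfaces and to the boundary divisors is shown to vanish in three steps: (1) A residue computation and a Fourier expansion make it trivial on the boundary. (2) A determinant identity in the Fock model gives it degree zero on modular curves. (3) Ribet's results on modular curves and Hilbert reciprocity then force it to be zero.
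\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Gamma\subset\Symp_4(\Z)$ have finite index, and let $X_\Gamma=\Gamma\backslash\Sg_2$ be the corresponding quotient of the Siegel half space. It parametrizes principally polarized abelian surfaces with a level structure. The locus where the abelian surface has Picard number at least two is a countable union of divisors, the Humbert surfaces. These are the special cycles of codimension one on $X_\Gamma$. He and Hoffman \cite{HH} proved that their classes span $\Pic(X_\Gamma)\otimes\Q$.

\subsection{}
The proofs known to us begin by determining the automorphic representations that contribute to $\Ho^{1,1}(X_\Gamma)$. He and Hoffman start from Weissauer's theorems \cite{W1}, \cite{W2}: the cohomology in degree two is square integrable, and its primitive $(1,1)$-part comes from theta lifts of forms of weight $5/2$. They then identify those lifts with the lifts of Kudla and Millson. Qiu's treatment of Tate classes \cite{Q} is also automorphic. Bergeron, Li, Millson and Moeglin \cite{BLMM} prove a much more general theorem for orthogonal groups, using Arthur's endoscopic classification. In these arguments the hard part is to show that every relevant representation is a theta lift.

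\subsection{}
The proof given here does not pass through that statement. Let $\lambda$ be the Hodge class on Igusa's compactification. By a dimension count, it suffices to show that a divisor class $\alpha$ vanishes if $\alpha\cdot\lambda\cdot E=0$ for every Humbert surface and every boundary component $E$. There are three steps.
\begin{enumerate}
\item[1.] The class $\alpha$ is trivial on the boundary, so it is represented by a form with compact support. After this, no question of convergence at the cusps of the threefold arises.
\item[2.] The class $\alpha$ has degree zero on modular curves. These degrees are Fourier coefficients of a Siegel cusp form of genus two, and the expansion of a $3\times3$ determinant shows that this cusp form is orthogonal to itself.
\item[3.] Consequently the restrictions of $\alpha$ to products of modular curves involve only binary theta series. A nonzero restriction has type $(1,1)$, so it has a Fourier coefficient with exponents $m,n$ of opposite signs. We show that $m/n$ is then a local norm from an imaginary quadratic field at every finite prime, which is impossible.
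\end{enumerate}
Apart from standard facts on projective varieties, arithmetic groups and Igusa's compactification, we quote two things. One is the modularity theorem of Kudla and Millson. The other is the description, due to Eichler, Shimura and Ribet, of the Galois representations in $\Ho^1$ of modular curves. Weissauer's equality $\Ho^{1,1}=\Pic\otimes\C$ is neither used nor reproved.

\subsection{}
Several ideas come from earlier work. As in \cite{HH}, the class $\lambda$ is handled by the cusp form of weight ten. The closest relative of step 2 is the work of Bruinier and Zuffetti \cite{BZ}, who match the cuspidal part of the Kudla--Millson series with its primitive part. They work in a range that excludes our case and rely on \cite{BLMM}, whereas our argument is local. Testing cohomology classes on Hecke translates of a subvariety goes back to Oda \cite{O} and Weissauer. Lemma \ref{L:detect} is an elementary form of the averaging arguments in \cite{BS}, \cite{HL}, \cite{V}. Lemma \ref{L:ribet} is essentially due to Ribet \cite{R2}, and its adelic proof is close to Brunault's \cite{B}. The extra classes with complex multiplication, which step 3 has to exclude, are analogous to those on Hilbert modular surfaces \cite{MR}.

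\subsection{}
The argument occupies sections \ref{S:siegel} to \ref{S:main}. Two sections of background follow, and do not depend on it. Section \ref{S:theta} states what we use from Kudla and Millson. Section \ref{S:curves} proves two classical facts about modular curves in the form we need.

\section{Siegel modular threefolds}
\label{S:siegel}

\subsection{}
Let $G=\Symp_4$ act on $\Q^4$, with $\langle e_1,e_3\rangle=\langle e_2,e_4\rangle=1$. Put $W=\Q e_1+\Q e_3$ and
\[
H=\SL(W)\times\SL(W^\perp)=\SL_2\times\SL_2\subset G .
\]
We write points of $\Sg_2$ as $\left(\begin{smallmatrix}\tau_1&z\\ z&\tau_2\end{smallmatrix}\right)$, so that $H(\R)$ preserves $\Sg_1\times\Sg_1=\{z=0\}$. Let $t_v(s)$ be the transvection $x\mapsto x+s\langle v,x\rangle v$. Then $t_{e_j}(s)$ translates $\tau_j$ by $s$, for $j=1,2$. Put $\ee(s)=\exp(2\pi is)$.

Levels are always at least $3$. The principal congruence subgroups of $\Symp_4(\Z)$ and $\SL_2(\Z)$ are written $\Gamma(N)$ and $\Gamma'(N)$. Let $X_N=X_{\Gamma(N)}$, let $Y_N^\circ=\Gamma'(N)\backslash\Sg_1$, and let $Y_N$ be the compactification of $Y_N^\circ$.

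\subsection{}
\label{SS:humbert}
The group $G$ is the spin group of $V=\Q^5$ with the quadratic form $b^2-4ac-4de$, of signature $(3,2)$. A positive vector $x=(a,b,c,d,e)\in V$ defines
\[
\Sg_x=\{a\tau_1+bz+c\tau_2+d(z^2-\tau_1\tau_2)+e=0\}\subset\Sg_2 ,
\]
and $g\Sg_x=\Sg_{gx}$. The images of the $\Sg_x$ in $X_\Gamma$ are the \emph{Humbert surfaces}; see \cite[Ch.~IX]{vdG}. For a pair $x=(x_1,x_2)$ spanning a positive definite subspace, put $\Sg_x=\Sg_{x_1}\cap\Sg_{x_2}$, where the zero vector imposes no condition.

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2^+(\Q)$, the graph $\{z=0,\ \tau_2=\gamma\tau_1\}$ is $\Sg_x$ for the pair $x_1=(0,1,0,0,0)$, $x_2=(a,0,-d,c,b)$. The stabilizer of this pair is $\{(h,\gamma h\gamma^{-1})\}\cong\SL_2$. Let $\Delta_\gamma$ be the closure of the image of the graph in $Y_N\times Y_N$.

\subsection{}
\label{SS:igusa}
Let $\Xb_N$ be Igusa's smooth projective compactification of $X_N$. We use the following standard description; see \cite{I}, \cite{Y}, \cite{Mu}, \cite[\S\S2--3]{Hu}. Put $q_j=\ee(\tau_j/N)$ and $\zeta=\ee(z/N)$.
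\begin{enumerate}
\item[(a)] The Hodge class $\lambda$ is the pullback of an ample class on the Satake compactification. On $X_N$ it is represented by an invariant K\"ahler form $\Omega$. There is an ample class $k\lambda-E$ with $E$ supported on the boundary.
\item[(b)] Each primitive $v\in\Z^4$ gives a boundary component $D_v$, and a small loop around it corresponds to $t_v(N)$. The surface $D_v$ is the elliptic modular surface over $Y_N$, whose Mordell--Weil group is finite \cite{S}. The class $\lambda|_{D_v}$ is numerically a positive multiple of a fibre. Along the smooth fibres of $D_{e_2}$, local coordinates on $\Xb_N$ are $(\tau_1,z,q_2)$.
\item[(c)] A primitive isotropic sublattice $P\subset\Z^4$ of rank two gives a point cusp. Over it, $\Xb_N$ is locally the torus embedding whose maximal cones are $\langle v^2,w^2,(v+w)^2\rangle\subset\mathrm{Sym}^2P_\R$, where $v,w$ runs through the bases of $P$. The face $\langle v^2,w^2\rangle$ gives a rational curve $C_{v,w}$. The singular fibres of $D_v$ are the polygons $\sum_{j\bmod N}C_{v,w+jv}$. Along the open orbit $\C^*\subset C_{e_1,e_2}$, coordinates are $(q_1,\zeta,q_2)$.
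\item[(d)] Let $X'_N\subset\Xb_N$ be the complement of the curves $C_{v,w}$. If $g\in G(\Q)$ and $g\Gamma(M)g^{-1}\subset\Gamma(N)$, then $g$ induces a finite morphism $X'_M\to X'_N$, and $g^*\lambda=\lambda$.
\item[(e)] The divisor of Igusa's cusp form of weight ten consists of Humbert surfaces and boundary components.
\end{enumerate}
The coordinates in (b) and (c) show that the inclusion of $\{z=0\}$ induces a morphism
\[
\iota:Y_N\times Y_N\to\Xb_N .
\]
Since $\Gamma(N)$ has finite abelianization \cite{BMS}, we have $\Ho^1(\Xb_N,\C)=0$. Hence $\Pic(\Xb_N)\otimes\C$ embeds in $\Ho^{1,1}(\Xb_N)$.

\subsection{}
Let $\Sigma_N\subset\Pic(\Xb_N)\otimes\Q$ be spanned by the boundary components and the closures of the Humbert surfaces. It contains $\lambda$, by (e). Our goal is the vanishing of
\[
R_N=\{\alpha\in\Pic(\Xb_N)\otimes\C:\ \alpha\cdot\lambda\cdot E=0\text{ for all }E\in\Sigma_N\}.
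\]
This space is spanned by classes of line bundles.

As $\Pic(\Xb_N)=\Pic(X'_N)$, the morphisms in (d) induce pullbacks $g^*$ on these Picard groups. A general member of a large multiple of $\lambda$ is a complete surface in $X'_N$, and $g$ takes Humbert surfaces and boundary components to divisors of the same kind. The projection formula therefore gives $g^*R_N\subset R_M$.

Thus $G(\Q)$ acts on $R=\varinjlim R_N$ by $g\alpha=(g^{-1})^*\alpha$. The invariants of $\Gamma(N)$ are $R_N$, because $\Xb_N$ is the quotient of $\Xb_M$ by $\Gamma(N)/\Gamma(M)$ when $N\mid M$. Since $G(\Q)$ is dense in the finite adelic group $G(\Af)$, the action extends to an action of $G(\Af)$ with open stabilizers.

\section{The boundary}

For a divisor class $L$ on $\Xb_N$, let $d_1(L)$ and $d_2(L)$ be the degrees of $\iota^*L$ on $Y_N\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times Y_N$. Call a line bundle $L$ \emph{fibral} if each $L|_{D_v}$ has a rational section $s_v$ whose divisor is supported on fibres.

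\begin{lem}
\label{L:degrees}
If $L$ is fibral, then $d_1(L)=d_2(L)$.
\end{lem}

\begin{proof}
Put $B=Y_N\times Y_N$ and $Z=B\setminus(Y_N^\circ\times Y_N^\circ)$. Let $E_2=1-24\ee(\tau)-\cdots$ be the Eisenstein series of weight two. For an invertible holomorphic germ $f$ at a point of $\{z=0\}\subset\Sg_2$, put
\[
\delta f=\Bigl(\partial_z^2-\frac{\pi i}{3}E_2(\tau_1)\,\partial_{\tau_2}-\frac{\pi i}{3}E_2(\tau_2)\,\partial_{\tau_1}\Bigr)\log f\,\Big|_{z=0}\ d\tau_1\wedge d\tau_2 .
\]
An element $\gamma$ of the first factor of $H(\Z)$ acts by
\[
(\tau_1,z,\tau_2)\mapsto(\gamma\tau_1,\ z/j,\ \tau_2-cz^2/j),\qquad j=c\tau_1+d .
\]
The extra term $-(2c/j)\partial_{\tau_2}$ that this produces in $\partial_z^2$ is matched by the rule $j^{-2}E_2(\gamma\tau_1)=E_2(\tau_1)+6c/(\pi ij)$. By symmetry, $\delta$ commutes with all of $H(\Z)$. The operator in parentheses has holomorphic coefficients in the boundary coordinates. So $\delta$ is a homomorphism of sheaves
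\[
\iota^{-1}\mathcal O^*_{\Xb_N}\longrightarrow\omega_B(Z).
\]
Choose local frames $u_k$ of $L$. The K\"unneth formula gives $\Ho^1(B,\omega_B(Z))=0$, so the cocycle $\delta(u_k/u_l)$ is a coboundary.

Now restrict to $Z$. A section of $\omega_B(Z)|_Z=\omega_Z$ is a $1$-form on each component, with at most simple poles and opposite residues at the nodes. Listing the components $q_2=0$ first and the components $q_1=0$ second, we find that $\delta f|_Z$ is a nonzero constant times $a(f)-\frac{\pi i}{3}b(f)$, where
\[
a(f)=(\partial_z^2\log f\,d\tau_1,\ -\partial_z^2\log f\,d\tau_2),\qquad
b(f)=(d\log f,\ -d\log f).
\]
There are equally many components of the two kinds. Hence the class of $b(u_k/u_l)$ in $\Ho^1(Z,\omega_Z)=\C$ is a nonzero constant times $d_1(L)-d_2(L)$.

It remains to see that $a(u_k/u_l)$ is a coboundary. Each component of $Z$ maps to a section of some $D_v$. On that component take the form $a(u_k/s_v)$. This makes sense because $\partial_z$ is tangent to the fibres. Its coefficient is holomorphic, because $u_k/s_v$ is locally a unit times a power of a parameter on the base. At a node, the leading coefficients of the two sections $s_v$ are algebraic trivializations of $L$ over the same orbit $\C^*$. Their ratio is a monomial in $\zeta$, which $\partial_z^2\log$ annihilates. So the residues are opposite, and we have a $0$-cochain of $\omega_Z$ with the required coboundary.
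\end{proof}

\begin{prop}
\label{P:boundary}
Every $\alpha\in R_N$ restricts to zero in each $\Ho^2(D_v,\C)$. Its class on $\Xb_N$ is represented by a closed $2$-form with compact support in $X_N$.
\end{prop}

\begin{proof}
A class on a smooth projective variety that vanishes on a resolution of a closed subvariety vanishes on that subvariety \cite[8.2.7]{D2}. So the first assertion puts $\alpha$ in the image of $\Ho^2_c(X_N,\C)$, which is the second.

For the first, we may assume that $\alpha$ is the class of a line bundle $L$, and by symmetry we need only treat $D=D_{e_2}$. Since $L\cdot\lambda\cdot D_v=0$, the bundle has degree zero on the fibres of every $D_v$. The Mordell--Weil groups are finite, so after taking a power we may assume that $L$ is fibral. The image of $\iota$ is a Humbert surface, whence $d_1(L)+d_2(L)=0$. By lemma \ref{L:degrees}, $d_1(L)=0$. The same reasoning applies to every element of $R$, so
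\begin{equation}
\label{E:zero}
d_1(g^*L)=0\qquad\text{for all }g\in G(\Q).
\end{equation}
We shall deduce that $L$ has degree zero on every component of a fibre of $D$.

\emph{Winding numbers.} Let $\Gamma_0\subset\Gamma(N)$ be the stabilizer of $e_2$. The quotient $\Gamma_0\backslash\Sg_2$ is a punctured disc bundle over the union $D^\circ$ of the smooth fibres of $D$. The bundle $L|_{D^\circ}$ comes from the open curve $Y_N^\circ$, so it is topologically trivial. Hence $L$ has a continuous nowhere vanishing section $\sigma$ over the full disc bundle. We regard $\sigma$ as a $\Gamma_0$-invariant section over $\Sg_2$.

For primitive $v\in e_2^\perp$ we have $t_v(N)\in\Gamma_0$. So $\sigma$ has a winding number $\psi(v)$ around $D_v$, measured against a local frame of $L$. Extend $\psi$ to the nonzero rational vectors of $e_2^\perp$ by $\psi(cv)=c^2\psi(v)$. It is $\Gamma_0$-invariant, and $\psi(e_2)=0$.

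Let $\xi\in W\cap\Z^4$ be primitive and let $P=\Z e_2+\Z\xi$. The section $\sigma$ descends to the interior of the toric chart of $P$. On that chart, therefore, $c_1(L)=\sum\psi(v)[D_v]$, the sum being over the primitive $\pm v\in P$. The relation $(v+w)^2+(v-w)^2=2v^2+2w^2$ among the rays gives
\begin{equation}
\label{E:edge}
L\cdot C_{v,w}=\psi(v+w)+\psi(v-w)-2\psi(v)-2\psi(w).
\end{equation}
The left side is invariant under the level $N$ subgroup of $\SL(P)$, and its sum over each polygon is zero. So lemma \ref{L:eichler} applies to $\psi$ on $P\otimes\Q$.

For $w\in W$ define $g_w\in G(\Q)$ by $g_wx=x+\langle w,x\rangle e_2+\langle e_2,x\rangle w$. It lies in $\Gamma_0$ if $w\in N\Z^4$. Thus $u\mapsto\psi(\xi+ue_2)$ has period $N$, and the polynomial in lemma \ref{L:eichler} is constant:
\[
\psi(\xi+ue_2)=\sum_{n\in\Z}a_\xi(n)\,\ee(nu/N),\qquad\sum_n|a_\xi(n)|<\infty .
\]
By $\Gamma_0$-invariance, $a_\xi$ depends only on $\xi$ modulo $N$. Since $\psi$ is even, $a_{-\xi}(-n)=a_\xi(n)$.

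\emph{Fourier inversion.} Fix $w\in W$ and a sufficiently divisible $M$. The section $g_w^*\sigma$ trivializes $g_w^*L$ over $Y_M^\circ\times\{\tau_2\}$. The cusps of this curve correspond to the primitive vectors $\pm\xi$ modulo $M$. As $g_wt_\xi(M)g_w^{-1}=t_{g_w\xi}(M)$, the winding number at the cusp $\xi$ is $(M/N)\psi(g_w\xi)$. The sum of these numbers is the degree, so \eqref{E:zero} says that
\begin{equation}
\label{E:fourier}
\sum_{\substack{\xi\bmod M\\ \text{primitive}}}\ \sum_{n\in\Z}a_\xi(n)\,\ee(\langle w,n\xi\rangle/N)=0 .
\end{equation}
Let $\Xi\subset\widehat\Z^2$ be the compact set of primitive vectors, with its $\SL_2(\widehat\Z)$-invariant probability measure $d\xi$. Push $a_\xi(n)\,d\xi$ forward under multiplication by $n$, and sum over $n$. The result is a finite complex measure on $\widehat\Z^2$. By \eqref{E:fourier} all its Fourier coefficients vanish, so it is zero. But the sets $n\Xi$, $n\ge0$, are disjoint, and for $n>0$ the part of the measure on $n\Xi$ is the image of $2a_\xi(n)\,d\xi$. Hence $a_\xi(n)=0$ for $n\neq0$.

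It follows that $\psi(xe_2+y\xi)=a_\xi(0)y^2$ is a quadratic form on $P$, so the numbers \eqref{E:edge} vanish. The divisor of $s_{e_2}$ thus has degree zero on every component of every fibre. By Zariski's lemma it is a combination of whole fibres. Its degree on the zero section is $d_1(L)=0$, so its cohomology class is zero.
\end{proof}

\section{Periods over modular curves}

In this section we use the genus two theta form $\theta_\phi(g')$ of Kudla and Millson. The notation is explained in section \ref{S:theta}.

\begin{lem}
\label{L:fock}
Let $F$ be a holomorphic Siegel cusp form of genus two and weight $5/2$. Then the $4$-form $\int\theta_\phi(g')\overline{F(g')}\,dg'$ on $\Sg_2$ is identically zero. The integral is over the quotient of $\Mp_4(\R)$ by a sufficiently small congruence subgroup.
\end{lem}

\begin{proof}
Fix $g\in G(\R)$, and consider the functional
\[
p\longmapsto\int\theta_{p,\phi}(g',g)\overline{F(g')}\,dg'
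\]
on the Fock space. The form $F$ is rapidly decreasing and is annihilated by the lowering operators. Integration by parts shows that the functional vanishes on the images of the raising operators. Put $y_j=(y_{1j},y_{2j},y_{3j})$ for $j=1,2$. By \eqref{E:raise}, the raising operators act on $\C[y_1,y_2]$ as multiplication by the scalar products $r_{jk}=y_j\cdot y_k$. So the functional vanishes on the ideal of $\C[y_1,y_2]$ generated by the $r_{jk}$.

By \eqref{E:KM}, each coefficient of the Kudla--Millson form is a constant times a product of two $2\times2$ minors of $(y_1,y_2)$. If $\epsilon_1,\epsilon_2,\epsilon_3$ is the standard basis of $\C^3$, such a product is, up to sign,
\[
\det(y_1,y_2,\epsilon_a)\det(y_1,y_2,\epsilon_b)=
\det\begin{pmatrix}r_{11}&r_{12}&y_{b1}\\ r_{12}&r_{22}&y_{b2}\\ y_{a1}&y_{a2}&\delta_{ab}\end{pmatrix}.
\]
Every term of the last determinant contains some $r_{jk}$.
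\end{proof}

\begin{prop}
\label{P:curves}
If $\alpha\in R_N$, then $\iota^*\alpha\cdot\Delta_\gamma=0$ for every $\gamma\in\GL_2^+(\Q)$.
\end{prop}

\begin{proof}
Represent $\alpha$ by a closed form $\eta$ with compact support in $X_N$. Consider the modular forms $F_\phi=\int_{X_M}\eta\wedge\theta_\phi$ of theorem \ref{T:KM}. Their Fourier coefficients of singular index are combinations of $\alpha\cdot\lambda^2$ and of numbers $\alpha\cdot\lambda\cdot E$ with $E$ a Humbert surface. These vanish for all $\phi$. The space of the $F_\phi$ is stable under $\Mp_4(\Z)$, so each $F_\phi$ is a cusp form. Because $\eta$ has compact support we may interchange integrals, and lemma \ref{L:fock} gives
\[
\int|F_\phi(g')|^2\,dg'=\int_{X_M}\eta\wedge\int\theta_\phi(g')\overline{F_\phi(g')}\,dg'=0 .
\]
Hence $F_\phi=0$ for all $\phi$.

To isolate one curve, let $x\in V^2$ be the pair attached to $\gamma$ in section \ref{SS:humbert}, and let $T$ be its Gram matrix. By Witt's theorem, the variety of pairs with Gram matrix $T$ is $G/G_x$, with $G_x\cong\SL_2$. Since $\SL_2$-torsors are Zariski locally trivial, the orbit map is surjective on rational points and open on finite adelic points. So there is a lattice $\Lambda\subset V^2$ with the following property: every $x'\in x+\Lambda$ with Gram matrix $T$ can be written $x'=gx=kx$, with $g\in G(\Q)$ and $k$ in the closure of $\Gamma(N)$ in $G(\Af)$. By strong approximation for $G_x$, we can multiply $g$ on the right by an element of $G_x(\Q)$ to bring it arbitrarily close to $k$. Thus $x'\in\Gamma(N)x$.

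Take for $\phi$ the characteristic function of $x+\Lambda$. Every term in the sum giving the $T$-th coefficient of $F_\phi$ is then a positive multiple of $\iota^*\alpha\cdot\Delta_\gamma$. So this number is zero.
\end{proof}

\section{Restriction to products of modular curves}

\subsection{}
Let $\mathcal H=\varinjlim\Ho^1(Y_N,\C)$. As for $R$, the action of $\SL_2(\Q)$ on $\mathcal H$ extends to $\SL_2(\Af)$. For $\alpha\in R_N$ we have $d_1(\alpha)=d_2(\alpha)=0$ by proposition \ref{P:boundary}, so $\iota^*\alpha$ lies in $\Ho^1(Y_N,\C)^{\otimes2}$. This defines a map
\[
r:R\longrightarrow\mathcal H\otimes\mathcal H .
\]
It commutes with $H(\Q)$, because $\Ho^1(Y_N,\C)^{\otimes 2}$ injects into the cohomology of $Y_N^\circ\times Y_N^\circ$. By density it commutes with $H(\Af)$.

\begin{lem}
\label{L:detect}
Let $0\ne\beta\in R_N$ and let $\ell\nmid N$ be a prime. Then $r(g\beta)\ne0$ for some $g\in G(\Q_\ell)$.
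\end{lem}

\begin{proof}
Represent $\beta$ by a closed form $\eta$ with compact support in $X_N$. Let $A=k\lambda-E$ be ample, with $E$ on the boundary. Then $\beta\cdot A^2=k^2\beta\cdot\lambda^2=0$, so the Hodge index theorem gives
\[
k\int_{X_N}\eta\wedge\bar\eta\wedge\Omega=\beta\cdot\bar\beta\cdot A\ne0 .
\]
Let $\mathbf t$ be the oriented unit $4$-vector tangent to $\Sg_1\times\Sg_1$ at $(i,i)$. Put $f(h)=(h^*(\eta\wedge\bar\eta))(\mathbf t)$, a compactly supported smooth function on $\Gamma(N)\backslash G(\R)$. For a function on $G(\R)$ invariant under a congruence subgroup, write $\mu_G$ and $\mu_H$ for its means over the corresponding quotients of $G(\R)$ and $H(\R)$. The average of $\mathbf t$ under the isotropy group $U(2)$ is dual to an invariant $2$-form, hence to a multiple of $\Omega$. The multiple is nonzero because $\Omega^2(\mathbf t)>0$. Therefore $\mu_G(f)\neq0$.

Let $\Gamma_\ell$ be the level $N$ subgroup of $G(\Z[1/\ell])$; it is dense in $G(\R)$. Let $\mathcal C$ be the convex hull of the translates $f(g\,\cdot)$, $g\in\Gamma_\ell$. Its completion for the norm $\mu_G(|\cdot|^2)^{1/2}$ has a unique element of least norm. That element is $\Gamma_\ell$-invariant. So it lies in $L^2(\Gamma(N)\backslash G(\R))$ and is constant, equal to $\mu_G(f)$.

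Averaging over $\Gamma(N)$, we get $\Gamma(N)$-invariant functions $f_j\in\mathcal C$ that converge to this constant in $L^2$. They are uniformly bounded and equicontinuous for a left invariant metric, so they converge pointwise. Hence $\mu_H(f_j)\to\mu_G(f)\neq0$, and $\mu_H(f(g\,\cdot))\ne0$ for some $g\in\Gamma_\ell$. For suitable $M$, this says that
\[
\int_{Y_M^\circ\times Y_M^\circ}\iota^*g^*\eta\wedge\iota^*g^*\bar\eta\neq0 .
\]
So $\iota^*g^*\eta$ is not exact, and $r(g^{-1}\beta)\ne0$. Finally, $g^{-1}$ acts on $\beta$ through its component at $\ell$.
\end{proof}

\begin{prop}
\label{P:vanish}
$R=0$.
\end{prop}

\begin{proof}
Suppose not. By lemma \ref{L:detect} there is $\alpha\in R_N$, for some $N$, with $r(\alpha)\neq0$. Every element of $\mathcal H$ has a unique expansion
\[
\sum_{\nu>0}c_\nu\,\ee(\nu\tau)\,d\tau+\sum_{\nu<0}c_\nu\,\ee(\nu\bar\tau)\,d\bar\tau
\]
with rational exponents $\nu$. As $r(\alpha)$ has type $(1,1)$, it has a nonzero coefficient at a pair of exponents $(m,n)$ with $mn<0$.

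Let $S$ be the set of primes dividing $N$ or the numerator or denominator of $m$ or $n$. Put $\Q_S=\prod_{p\in S}\Q_p$ and $\Z_S=\prod_{p\in S}\Z_p$. Choose an integer $Q>0$ so divisible that $1+(Q/m)\Z_S$ and $1+(Q/n)\Z_S$ consist of squares of units. Choose a prime $\ell\notin S$ such that $m/n$ is a square in $\Q_\ell$. Extend $\ee$ from $\Q$ to $\Af$ through $\Af/\widehat\Z=\Q/\Z$. For $v\in\Q_S^4$ and $a\in\{m,n\}$ define
\[
\Pi_v(a)=\int_{Q^{-1}\Z_S}\ee(as)\,t_v(s)\,ds ,
\]
where the measure has mass one. On $\mathcal H$, the operator $\Pi_{e_1}(a)$ keeps the terms with exponent in $a+Q\Z_S$ and deletes the others. The same holds for $\Pi_{e_2}(a)$ on the second factor. Therefore
\[
\beta=\Pi_{e_2}(n)\,\Pi_{e_1}(m)\,\alpha\ne0 ,
\]
since $r(\beta)$ and $r(\alpha)$ have the same coefficient at $(m,n)$.

We now move the two projectors into the same factor of $H$. Any $h\in G(\Q_S)$ close to $1$ fixes both $\beta$ and $\Pi_{e_1}(m)\alpha$, and hence
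\[
\beta=\Pi_{he_2}(n)\,\Pi_{e_1}(m)\,\alpha .
\]
Choose such an $h$ with $\langle e_1,he_2\rangle\in\Q_S^*$. By Witt's theorem, some $k\in G(\Q_S)$ fixes $e_1$ and takes $he_2$ to $w=\langle e_1,he_2\rangle e_3$. The classes $k\alpha$ and $k\beta$ have levels divisible only by primes in $S$. Lemma \ref{L:detect} gives $g\in G(\Q_\ell)$ with $r(gk\beta)\ne0$. Since $g$ commutes with $G(\Q_S)$, and $e_1$ and $w$ both lie in $W\otimes\Q_S$,
\[
0\ne r(gk\beta)=\bigl(\Pi_w(n)\Pi_{e_1}(m)\otimes1\bigr)\,r(gk\alpha).
\]

By proposition \ref{P:curves} and lemma \ref{L:ribet}, $r(gk\alpha)$ lies in a sum of spaces $\Theta(K,c)\otimes\mathcal H$. Here $K$ is an imaginary quadratic field unramified at the primes outside $S\cup\{\ell\}$, and $\Theta(K,c)$ is an $\SL_2(\Af)$-submodule of $\mathcal H$ whose exponents lie in $c\,\mathrm N_{K/\Q}(K^*)$. So $\Pi_{e_1}(m)$ and $\Pi_w(n)$ are both nonzero on one such $\Theta(K,c)$. So is $\Pi_{e_1}(n)$, which is conjugate to $\Pi_w(n)$ under $\SL_2(\Q_S)$. Thus $c\,\mathrm N_{K/\Q}(K^*)$ meets both $m+Q\Z_S$ and $n+Q\Z_S$.

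By the choice of $Q$, the number $m/n$ is a local norm from $K$ at each prime in $S$. It is a norm at $\ell$, being a square there. It is a norm at every other prime, being a unit at a prime unramified in $K$. But it is negative, so it is not a norm at the real place. This contradicts Hilbert's reciprocity law.
\end{proof}

\section{Main Theorem}
\label{S:main}

\begin{thm}[He--Hoffman]
Let $\Gamma$ be any subgroup of finite index in $\Symp_4(\Z)$. The classes of the Humbert surfaces span $\Pic(X_\Gamma)\otimes\Q$.
\end{thm}

\begin{proof}
By proposition \ref{P:vanish}, the pairing $(\alpha,E)\mapsto\alpha\cdot\lambda\cdot E$ embeds the finite dimensional space $\Pic(\Xb_N)\otimes\Q$ in the dual of its subspace $\Sigma_N$. Hence $\Sigma_N=\Pic(\Xb_N)\otimes\Q$. Restriction to $X_N$ is surjective on Picard groups and kills the boundary components. This proves the theorem for $\Gamma(N)$.

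In general $\Gamma$ contains some $\Gamma(N)$ by \cite{BMS}, and $X_\Gamma$ is the quotient of the smooth variety $X_N$ by a finite group. So $\Pic(X_\Gamma)\otimes\Q$ is the rational divisor class group of $X_\Gamma$. Push-forward from $X_N$ is surjective on rational divisor classes, and it takes Humbert surfaces to multiples of Humbert surfaces.
\end{proof}

\section{Theta correspondence}
\label{S:theta}

\subsection{}
This section is quoted from \cite{KM}, for signature $(3,2)$ and genus two. The Weil representation $\omega$ of $\Mp_4(\R)\times G(\R)$ acts on the Schwartz space of $V_\R^2$. The Fock model identifies a dense subspace with the polynomials in variables $y_{aj}$, where $1\le a\le5$ and $j=1,2$. The indices $a\le3$ belong to the positive directions of $V$. By \cite[Theorem 7.1]{KM}, the raising operators of $\Mp_4(\R)$ act, suitably normalized, by
\begin{equation}
\label{E:raise}
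\sum_{a=1}^3y_{aj}y_{ak}+\kappa\sum_{a=4}^5\frac{\partial^2}{\partial y_{aj}\partial y_{ak}}\qquad(1\le j\le k\le2),
\end{equation}
where $\kappa$ is a constant. Their complex conjugates in the Lie algebra are the lowering operators, which annihilate holomorphic modular forms.

Let $\phi$ be a finite linear combination of characteristic functions of cosets of lattices in $V^2$. For $p$ in the Fock space put
\[
\theta_{p,\phi}(g',g)=\sum_{x\in V^2}\phi(x)\,(\omega(g',g)p)(x).
\]
This function is invariant under a congruence subgroup in each variable. It has moderate growth in $g'$, locally uniformly in $g$. Left translation of $g'$ by an element of $\Mp_4(\Z)$ only changes $\phi$.

\subsection{}
Let $\vartheta_{a4},\vartheta_{a5}$, $1\le a\le3$, be the standard basis of the cotangent space of $\Sg_2$ at the base point. Up to a constant, the Kudla--Millson form is
\begin{equation}
\label{E:KM}
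\sum_{a,b,c,d=1}^3y_{a1}y_{b1}y_{c2}y_{d2}\ \vartheta_{a4}\wedge\vartheta_{b5}\wedge\vartheta_{c4}\wedge\vartheta_{d5}.
\end{equation}
Applying $p\mapsto\theta_{p,\phi}$ to its coefficients gives a closed $4$-form $\theta_\phi(g')$ on $X_M$, for $M$ sufficiently divisible.

\begin{thm}[{\cite[Theorems 1 and 2]{KM}}]
\label{T:KM}
Let $\eta$ be a closed $2$-form with compact support on $X_M$. Then $F_\phi(g')=\int_{X_M}\eta\wedge\theta_\phi(g')$ is a holomorphic Siegel modular form of genus two and weight $5/2$. Index its Fourier coefficients by positive semidefinite Gram matrices $T$. The $T$-th coefficient is a nonzero constant times
\[
\sum_x\phi(x)\int_{\Gamma(M)_x\backslash\Sg_x}\eta\wedge\Omega^{2-\operatorname{rank}T},
\]
where $x$ runs through the $\Gamma(M)$-orbits of pairs in $V^2$ that have Gram matrix $T$ and span a positive definite subspace, possibly zero.
\end{thm}

\section{Modular curves}
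\label{S:curves}

\subsection{}
The first lemma is a form of the Eichler--Shimura isomorphism in weight four. Consider functions $\psi:\Q^2\setminus\{0\}\to\C$ with $\psi(cv)=c^2\psi(v)$ for all $c\in\Q^*$. For a basis $v,w$ of $\Z^2$ put
\[
\nabla\psi(v,w)=\psi(v+w)+\psi(v-w)-2\psi(v)-2\psi(w).
\]

\begin{lem}
\label{L:eichler}
Suppose that $\nabla\psi$ is $\Gamma'(N)$-invariant, and that $\sum_{j\bmod N}\nabla\psi(v,w+jv)=0$ for every basis $v,w$. Then $\psi(u,1)$ is the sum of a polynomial in $u$ and a series $\sum_{n\in\Z}a(n)\ee(nu/N)$ with $\sum|a(n)|<\infty$.
\end{lem}

\begin{proof}
Let $t$ be the number of cusps of $Y_N$. The Farey triangulation of $Y_N$ has $t$ vertices and $Nt/2$ edges. The function $\nabla\psi$ is a function on the edges whose sum at each vertex is zero. These $t$ linear conditions are independent: the coefficients of a relation would be opposite at the two ends of each edge, and every vertex lies on a triangle. If $\nabla\psi=0$, then $\psi$ is determined by its values on one triangle, and so is a quadratic form. Modulo quadratic forms, the functions in the lemma therefore form a space of dimension at most $Nt/2-t$. By Riemann--Roch this number is $2\dim S_4(\Gamma'(N))$.

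For a cusp form $f=\sum b(n)\ee(n\tau/N)\in S_4(\Gamma'(N))$, take the Eichler integral
\[
\psi_f(x,y)=\int_{x/y}^{i\infty}f(\tau)(y\tau-x)^2\,d\tau .
\]
Then $\psi_f(1,0)=0$, and $\psi_f(u,1)$ is a nonzero constant times $\sum b(n)n^{-3}\ee(nu/N)$. This series converges absolutely, by the mean square bound $\sum_{n\le X}|b(n)|^2=O(X^4)$. For $\gamma\in\SL_2(\Z)$, the difference $\psi_f\circ\gamma-\psi_{f|\gamma}$ is a quadratic form. Hence $\nabla\psi_f$ is $\Gamma'(N)$-invariant, and it suffices to check the vertex condition, for all $f$, at $v=(1,0)$. There it follows from periodicity.

The Fourier expansions show that $\psi_f+\overline{\psi_{f'}}$ is a quadratic form only if $f=f'=0$. By the dimension count, every $\psi$ in the lemma is a quadratic form plus some $\psi_f+\overline{\psi_{f'}}$.
\end{proof}

\subsection{}
\label{SS:binary}
Let $K\subset\C$ be an imaginary quadratic field and let $c>0$ be rational. Define $\Theta(K,c)\subset\mathcal H=\varinjlim\Ho^1(Y_N,\C)$ to be the span of Hecke's binary theta series \cite{He}
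\[
\sum_{a\in a_0+\mathfrak a}a\,\ee(c\,a\bar a\,\tau)\,d\tau ,
\]
where $a_0+\mathfrak a$ runs through the cosets of lattices in $K$. Let $\Theta(K,-c)$ be the complex conjugate space. Each of these spaces is stable under rational translations and, by Poisson summation, under $\tau\mapsto-1/\tau$. So for either sign of $c$, the space $\Theta(K,c)$ is stable under $\SL_2(\Q)$, hence under $\SL_2(\Af)$, and its exponents lie in $c\,\mathrm N_{K/\Q}(K^*)$. The sum $\sum_c\Theta(K,c)$ is stable under $\GL_2^+(\Q)$. It contains the newforms of weight two with complex multiplication (CM) by $K$, and their complex conjugates.

\subsection{}
Let $\mathcal M_N$ be the compactified modular curve over $\Q$ attached to the level $N$ subgroup of $\GL_2(\widehat\Z)$. Its geometric components are copies of $Y_N$, permuted simply transitively by the Galois group of the $N$-th cyclotomic field. Identify $\C$ with $\overline\Q_p$ for some prime $p$. Eichler--Shimura theory \cite{D1} gives a decomposition
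\[
\Ho^1(\mathcal M_N,\C)=\bigoplus_f U_f\otimes\rho_f .
\]
The sum is over finitely many newforms $f$ of weight two, whose levels divide a power of $N$. The $U_f$ are pairwise nonisomorphic irreducible modules for the full Hecke algebra of level $N$. The $\rho_f$ are pairwise nonisomorphic irreducible Galois representations of dimension two. If $f$ does not have CM, then $\rho_f$ is irreducible on every open subgroup. If $f$ has CM by $K$, then the discriminant of $K$ divides its level. For these facts about $\rho_f$ and CM forms see \cite[\S\S2--4]{R1}.

\begin{lem}
\label{L:ribet}
Let $u\in\Ho^1(Y_N,\C)^{\otimes2}$ be a complex linear combination of divisor classes on $Y_N\times Y_N$. Suppose that $u\cdot\Delta_\gamma=0$ for all $\gamma\in\GL_2^+(\Q)$. Then $u\in\sum_{K,c}\Theta(K,c)\otimes\mathcal H$, where $K$ runs through the imaginary quadratic fields unramified at the primes not dividing $N$.
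\end{lem}

\begin{proof}
Extend $u$ by zero to $\mathcal M_N\times\mathcal M_N$. It is orthogonal to each irreducible component of each Hecke correspondence, and this remains true after pullback to a higher level. View $u$ as an endomorphism of $\Ho^1(\mathcal M_N,\C)$, with values in the first tensor factor. Being algebraic, it commutes with an open normal subgroup $J$ of $\mathrm{Gal}(\overline\Q/\Q)$.

The restriction to $Y_N$ of the summand of $f$ lies in the span of the $\GL_2^+(\Q)$-translates of $f(\tau)\,d\tau$ and $f(-\bar\tau)\,d\bar\tau$. By section \ref{SS:binary}, it is therefore enough to show that the image of $u$ lies in the CM summands.

Suppose that $u$ has a nonzero block from the summand of $f'$ to the summand of a form $f$ without CM. Then $\mathrm{Hom}_J(\rho_{f'},\rho_f)$ is a line, so $\rho_{f'}$ is a twist of $\rho_f$ by a character of finite order. Raise the level so that the conductor of this character divides $N$. The character then defines a locally constant function $\chi$ on $\mathcal M_N$, and multiplication by $\chi$ twists the Galois action by that character. So it maps the summand of $f$ isomorphically onto that of $f'$.

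The $(f,f)$-block of $u\chi$ is thus nonzero. It commutes with an open subgroup of the Galois group, so it has the form $A\otimes1$. By the density theorem there is a Hecke operator $T$ that vanishes on all other summands and satisfies $\operatorname{tr}(AT\,|\,U_f)\ne0$. Then $\operatorname{tr}(u\chi T)\ne0$. But up to sign this trace is the intersection number of $u$ with a combination of components of Hecke correspondences, which is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\ge3)$ and $\Symp_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

\bibitem{BLMM} N. Bergeron, Z. Li, J. Millson and C. Moeglin, \emph{The Noether--Lefschetz conjecture and generalizations}, Invent. Math. \textbf{208} (2017), 501--552.

\bibitem{BZ} J. H. Bruinier and R. Zuffetti, \emph{Lefschetz decompositions of Kudla--Millson theta functions}, arXiv:2406.19921.

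\bibitem{B} F. Brunault, \emph{On the modularity of endomorphism algebras}, arXiv:1705.08225.

\bibitem{BS} M. Burger and P. Sarnak, \emph{Ramanujan duals II}, Invent. Math. \textbf{106} (1991), 1--11.

\bibitem{D1} P. Deligne, \emph{Formes modulaires et repr\'esentations de $\GL(2)$}, Lecture Notes in Math. \textbf{349}, Springer, 1973, 55--105.

\bibitem{D2} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem{vdG} G. van der Geer, \emph{Hilbert modular surfaces}, Springer, 1988.

\bibitem{HL} M. Harris and J.-S. Li, \emph{A Lefschetz property for subvarieties of Shimura varieties}, J. Algebraic Geom. \textbf{7} (1998), 77--122.

\bibitem{HH} H. He and J. W. Hoffman, \emph{Picard groups of Siegel modular 3-folds and $\theta$-liftings}, J. Lie Theory \textbf{22} (2012), 769--801; arXiv:0712.3718.

\bibitem{He} E. Hecke, \emph{Zur Theorie der elliptischen Modulfunktionen}, Math. Ann. \textbf{97} (1927), 210--242.

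\bibitem{Hu} K. Hulek, \emph{Nef divisors on moduli spaces of abelian varieties}, in Complex analysis and algebraic geometry, de Gruyter, 2000; arXiv:alg-geom/9708016.

\bibitem{I} J. Igusa, \emph{A desingularization problem in the theory of Siegel modular functions}, Math. Ann. \textbf{168} (1967), 228--260.

\bibitem{KM} S. Kudla and J. Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES \textbf{71} (1990), 121--172.

\bibitem{Mu} D. Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, Lecture Notes in Math. \textbf{997}, Springer, 1983, 348--375.

\bibitem{MR} V. K. Murty and D. Ramakrishnan, \emph{Period relations and the Tate conjecture for Hilbert modular surfaces}, Invent. Math. \textbf{89} (1987), 319--345.

\bibitem{O} T. Oda, \emph{A note on the Albanese variety of an arithmetic quotient of the complex hyperball}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 481--486.

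\bibitem{Q} Y. Qiu, \emph{Tate classes on Siegel 3-folds}, arXiv:2105.03916.

\bibitem{R1} K. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. \textbf{601}, Springer, 1977, 17--51.

\bibitem{R2} K. Ribet, \emph{Twists of modular forms and endomorphisms of abelian varieties}, Math. Ann. \textbf{253} (1980), 43--62.

\bibitem{S} T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24} (1972), 20--59.

\bibitem{V} T. N. Venkataramana, \emph{Cohomology of compact locally symmetric spaces}, Compositio Math. \textbf{125} (2001), 221--253.

\bibitem{W1} R. Weissauer, \emph{Differentialformen zu Untergruppen der Siegelschen Modulgruppe zweiten Grades}, J. Reine Angew. Math. \textbf{391} (1988), 100--156.

\bibitem{W2} R. Weissauer, \emph{The Picard group of Siegel modular threefolds}, J. Reine Angew. Math. \textbf{430} (1992), 179--211.

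\bibitem{Y} T. Yamazaki, \emph{On Siegel modular forms of degree two}, Amer. J. Math. \textbf{98} (1976), 39--53.

\end{thebibliography}

\end{document}
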